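\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\pair}[2]{(#1\mid #2)}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{The extensional collapse of generalised species}
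\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrhard proved that the Scott model of Linear Logic is the extensional collapse of the relational model. We determine what becomes of this theorem for distributors, answering a question of Olimpieri. We compare the linear and the cartesian interpretations through the Hyland--Tasson colax colimit of the corresponding $2$-monads. We show that the cartesian distributor of any proof, or of any untyped $\lambda$-term, is freely generated by its generalised species under the structural maps of one polarity. Over groupoids, the species can in turn be recovered from it. Finally, we identify the extensional collapse of species with a full subcategory of the cartesian distributors, proper in general, from which all the others arise as reflexive coequalisers.
\end{abstract}

A model of computation may record which inputs a program consults, or it may also record how often it consults them. In Linear Logic~\cite{Girard}, the basic model of the first kind is the Scott model of preorders, and the basic model of the second kind is the relational model. They correspond to idempotent and to non-idempotent intersection types. Ehrhard~\cite{Ehrhard} showed that the first is the \emph{extensional collapse} of the second. His theorem has two parts. For programs, the Scott interpretation is the downward closure of the relational one. For types, the Scott continuous functionals are exactly those computed by hereditarily extensional relations.

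Both models have proof-relevant versions, in which relations become distributors and a program is interpreted by sets of typing derivations. The $2$-monad $\cL$ for symmetric strict monoidal categories gives the generalised species of Fiore, Gambino, Hyland and Winskel~\cite{FGHW}. The $2$-monad $\cM$ for strict finite products gives the profunctorial Scott semantics of Galal~\cite{Galal} and the cartesian intersection type distributors of Olimpieri~\cite{Olimpieri}. In the conclusion of~\cite{Olimpieri}, Olimpieri raises the question of an extensional collapse linking the two. As far as we know it has remained open. At first-order types the link is the theory of analytic functors~\cite{Joyal,Fiore}. At higher types, concurrent games have been collapsed onto generalised species~\cite{COP} and onto the Scott model of preorders~\cite{Clairambault}. The latter gives a combinatorial account of Ehrhard's result, but its target does not retain derivations.

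It is worth seeing first why the obvious statement is wrong. Downward closure ought to become left Kan extension along the inclusion $A_\cL\to A_\cM$ of the linear intersection types refining a type $A$ into the cartesian ones. Now $\lambda z.\lambda f.\,fz$ has a linear typing for every number $m$ of calls which $f$ makes to its argument. The Kan extension transports all those with $m\geq1$ to the cartesian type in which $f$ makes one call. It finds infinitely many derivations there, and there is only one. The mistake is to add freely the contractions performed by the environment, which the program already accounts for. Only those performed by the program should be added.

So let $A_\cN$ be the category, intermediate between $A_\cL$ and $A_\cM$, obtained by reading each $\wn$ in $A$ as $\cM$ and each $\oc$ as $\cL$. We prove that
\[
\sem\pi_\cM(c)\;\cong\;\int^{a\in A_\cL}A_\cN(c,a)\times\sem\pi_\cL(a)
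\]
for every proof $\pi$ of propositional classical Linear Logic, and for every $\lambda$-term, untyped or simply typed with recursion. Asking only whether the two sides are inhabited gives back the downward closure property. Something new happens too: over groupoids, the cartesian interpretation determines the linear one, which is false for preorders. For types, we define an extensional collapse in terms of species alone and embed it fully faithfully in the cartesian model. The embedding is not essentially surjective, but every cartesian distributor is a reflexive coequaliser of objects in its image.

We use a construction of Hyland and Tasson~\cite{HT}. They replace the map $\lambda:\cL\to\cM$ by its colax colimit $\cQ$, a $2$-monad which contains $\cL$ fully faithfully and has $\cM$ as a coreflective retract. They were interested in substitution. We use $\cQ$ to interpret types, so that each sequence in an intersection type can be declared linear or non-linear independently. The sets $A_\cN(c,a)$ and their duals then become hom-sets of a single category, and the programs and environments needed to test an element become representable. The coreflection carries the outcome to $\cM$.

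Other ingredients are also borrowed. Our orthogonality is a proof-relevant form of Ehrhard's, organised as in~\cite{HS}; bicategorical orthogonality is developed in~\cite{GalalThesis}. Separating structural maps by polarity is familiar from games and spans~\cite{CF,COP,Clairambault}. Generic elements go back to Joyal~\cite{Joyal}.

\subsection*{Content}
Section~\ref{sec:bg} recalls the three $2$-monads (Subsection~\ref{sub:monads}), some calculus of presheaves (Subsection~\ref{sub:psh}) and the interpretation of proofs (Subsection~\ref{sub:ll}). In Section~\ref{sec:main} we define exact pairs (Subsection~\ref{sub:pairs}), transport them along the coreflection (Subsection~\ref{sub:transport}), treat the reflexive type (Subsection~\ref{sub:D}) and exhibit representable ones (Subsection~\ref{sub:rep}). This leads to Theorem~\ref{th:free}, which says that exact pairs are free. Section~\ref{sec:collapse} deduces the collapse for programs (Theorem~\ref{th:terms}) and for types (Theorem~\ref{th:types}), and shows that the natural strengthenings fail.

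\section{Background}\label{sec:bg}

\subsection{Three $2$-monads of sequences}\label{sub:monads}

Let $A$ be a small category. The category $\cM A$ has as objects the finite sequences $\bar a=\seq{a_r}_{r\in[n]}$ of objects of $A$. A map $(\phi,g):\seq{a_r}_{r\in[n]}\to\seq{b_s}_{s\in[m]}$ is a function $\phi:[m]\to[n]$ together with maps $g_s:a_{\phi s}\to b_s$. Requiring $\phi$ to be bijective gives the subcategory $\cL A$. Singletons and concatenation make $\cL$ and $\cM$ into $2$-monads, and the inclusion $\lambda:\cL\to\cM$ is a map of $2$-monads.

Hyland and Tasson form the colax colimit $\cQ A$ of $\lambda_A$ in strict $\cL$-algebras, with coprojections $k:\cL A\to\cQ A$ and $\ell:\cM A\to\cQ A$. They show that $\cQ$ is a $2$-monad and $k$ a map of $2$-monads, and they compute it as follows~\cite[Sections 2.4 and 3.3]{HT}. An object is a sequence in which each entry is marked \emph{linear} or \emph{non-linear}. A map is a map $(\phi,g)$ of the underlying sequences such that every linear position of the source has exactly one preimage under $\phi$, and this preimage is linear. The unit gives linear singletons. The multiplication concatenates, and an entry of the result is linear when its inner and outer marks both were.

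The functor $k$ marks every entry linear and $\ell$ marks every entry non-linear. There is a retraction $h:\cQ A\to\cM A$ which erases the marks. We shall use the following properties of the colimit, all visible from this description.
\begin{itemize}
\item[(Q1)] The functor $k$ is fully faithful, and $hk=\lambda$.
\item[(Q2)] We have $h\ell=\id$, and there is a $2$-cell $\beta:\ell h\Rightarrow\id$ such that $h\beta$ is the identity.
\item[(Q3)] The functor $h$ induces bijections $\cQ A(\ell\bar a,\bar q)\cong\cM A(\bar a,h\bar q)$.
\end{itemize}
The letter $\cT$ will stand for one of $\cL$, $\cQ$, $\cM$.

\subsection{Presheaves}\label{sub:psh}

We write $\Psh(A)$ for the category of presheaves on $A$, and $\xi\cdot g$ for the action of a map on an element. A functor $u:A\to A'$ gives a restriction $u^*$ with left adjoint
\[(u_!X)(c)=\int^{a}A'(c,ua)\times X(a).\]
Square brackets denote classes in a coend. The external product is $(X\boxtimes Y)(a,b)=X(a)\times Y(b)$. The \emph{pairing} of $X\in\Psh(A)$ with $W\in\Psh(A^\op)$ is the set $\pair XW=\int^aX(a)\times W(a)$. If $X$ has further variables, the same notation denotes a presheaf in those variables. Writing $u$ also for $u^\op$, the Yoneda lemma gives
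\begin{equation}\label{eq:adj}
\pair{u_!X}{W}\cong\pair{X}{u^*W}.
\end{equation}

A presheaf $X$ on $A$ determines a functor $X^\oc:\cT(A^\op)\to\mathbf{Set}$, which ignores marks:
\[X^\oc(\bar a)=\prod_rX(a_r),\qquad X^\oc(\phi,g)(\bar\xi)=(\xi_{\phi s}\cdot g_s)_s.\]

\begin{lemma}\label{lem:dist}
Let $\theta:\cT\to\cT'$ be an identity or $h:\cQ\to\cM$. Let $u:A\to A'$ be a functor and $X\in\Psh(A)$. Then the natural map
\[\int^{\bar a\in\cT(A^\op)}\cT'(A'^\op)(\theta u\bar a,\bar c)\times X^\oc(\bar a)\longrightarrow(u_!X)^\oc(\bar c),
\qquad[(\phi,g),\bar\xi]\mapsto([g_s,\xi_{\phi s}])_s\]
is a bijection.
\end{lemma}
\begin{proof}
Given $([g_s,\xi_s])_s$ with $\xi_s\in X(a_s)$, form the sequence $\seq{a_s}_s$. Mark it like $\bar c$ if $\cT'=\cQ$, and non-linearly if $\theta=h$. Send the family to $[(\id,g),\bar\xi]$. This respects the coend relations, since a family of maps gives a map of equally marked sequences over the identity function. It is a section of the displayed map.

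To see that the section is surjective, take $[(\phi,g),\bar\xi]$ represented at $\bar a$. If $\theta=h$, then by (Q2) we may move the representative along $\beta$ and assume that $\bar a$ is non-linear. In all cases $(\phi,\id):\bar a\to\seq{a_{\phi s}}_s$ is now a map of $\cT(A^\op)$, the target being marked as above. As $(\phi,g)=(\id,g)\circ\theta u(\phi,\id)$, our element equals $[(\id,g),(\xi_{\phi s})_s]$.
\end{proof}

Next let $\Gamma=\prod_t\cT(B_t^\op)$ be a finite product of free algebras, with structure map $\mu:\cT\Gamma\to\Gamma$. The \emph{promotion} of a presheaf $S$ on $\Gamma\times A$ is
\[S^\dagger(\gamma,\bar a)=\int^{\gamma_1,\dots,\gamma_n}\Gamma(\gamma,\mu\seq{\gamma_r}_r)\times\prod_rS(\gamma_r,a_r),\]
where $\seq{\gamma_r}_r$ carries the marks of $\bar a$, if any. A map $(\phi,g)$ of $\cT(A^\op)$ acts covariantly, sending $[w,(\sigma_r)_r]$ to $[\mu(\phi,\id)\circ w,(\sigma_{\phi s}\cdot g_s)_s]$.

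\begin{lemma}\label{lem:prom}
If $V=X_1^\oc\boxtimes\dots\boxtimes X_m^\oc$ with $X_t\in\Psh(B_t)$, then $\pair{S^\dagger}V\cong\pair SV^\oc$.
\end{lemma}
\begin{proof}
We have $V(\mu\seq{\gamma_r}_r)\cong\prod_rV(\gamma_r)$, and $V(\mu(\phi,\id))$ is reindexing along $\phi$. Send $[[w,(\sigma_r)_r],\zeta]$ to $([\sigma_r,\zeta_r])_r$, where $(\zeta_r)_r=V(w)(\zeta)$. This is natural in $\bar a$. It is bijective by the Yoneda lemma in $\gamma$, and because a finite product of sets preserves coends in each variable.
\end{proof}

\subsection{Formulas and proofs}\label{sub:ll}

We consider the formulas of propositional classical Linear Logic, with negation defined by De Morgan duality, and we put $A\Rightarrow B=\wn A^\perp\parr B$. Each formula $A$ denotes a small category $A_\cT$. An atom denotes a fixed category, independent of $\cT$. The units $1$ and $\top$ denote the terminal and the empty category, and
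\[(A^\perp)_\cT=A_\cT^\op,\quad(A\otimes B)_\cT=A_\cT\times B_\cT,\quad(A\with B)_\cT=A_\cT+B_\cT,\quad(\oc A)_\cT=\cT(A_\cT^\op)^\op.\]
Thus $(\wn A)_\cT=\cT(A_\cT)$, and $X^\oc$ is a presheaf on $(\oc A)_\cT$. We call the presheaves on $A_\cL$ \emph{species} and those on $A_\cM$ \emph{cartesian distributors}. A presheaf $F$ on $(A\Rightarrow B)_\cT$ is applied to a presheaf $X$ on $A_\cT$ by the formula $F\bullet X=\pair F{X^\oc}$.

For the untyped calculus we add a formula $D$ and its dual. Fix an atom $o$, and put $D_0=\top$ and $D_{n+1}=o\with(D_n\Rightarrow D_n)$. The operations above, including $(-)^\op$, preserve inclusions of full subcategories and unions of chains of these. So the $(D_n)_\cT$ form such a chain, whose union $D_\cT$ equals $(o\with(D\Rightarrow D))_\cT$. We allow proofs to identify $D$ with $o\with(D\Rightarrow D)$.

A proof $\pi$ of $\vdash A_1,\dots,A_n$ denotes a presheaf $\sem\pi_\cT$ on $(A_1\parr\dots\parr A_n)_\cT$, as follows.
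\begin{itemize}
\item An axiom denotes the hom functor, and a cut denotes the pairing in the cut formula.
\item The rules for $\otimes$ and $1$ denote the external product and the singleton. Exchange and the rules for $\parr$ and $\bot$ only rearrange variables.
\item The rules for $\with$ and $\top$ define a presheaf by cases. Those for $\oplus$ extend a presheaf by the empty set.
\item Dereliction, weakening and contraction denote left Kan extension along the singleton $A_\cT\to\cT A_\cT$, the empty sequence $1\to\cT A_\cT$ and concatenation $\cT A_\cT\times\cT A_\cT\to\cT A_\cT$. Promotion denotes $S\mapsto S^\dagger$.
\end{itemize}
We also allow sums of proofs of a sequent, including the empty sum, and interpret them by coproducts.

Terms are read as proofs by Girard's translation. Untyped terms have type $D$, abstractions being empty on the component $o$. When $\cT$ is $\cL$ or $\cM$, the Yoneda lemma gives
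\begin{align*}
\sem{z_t}(\gamma,a)&\cong\Gamma(\gamma,(\seq{},\dots,\seq a,\dots,\seq{})),\\
\sem{t\,t'}(\gamma,b)&\cong\int^{\bar a}\int^{\gamma_0,\dots,\gamma_n}\Gamma(\gamma,\mu\seq{\gamma_0,\dots,\gamma_n})\times\sem t(\gamma_0,(\bar a,b))\times\prod_{r=1}^n\sem{t'}(\gamma_r,a_r).
\end{align*}
These are the linear and cartesian intersection type distributors of~\cite{Olimpieri}, up to taking the opposite of the category of types. A fixed point $Y\,t$ denotes the colimit of the chain $\emptyset\to t\,\emptyset\to t\,(t\,\emptyset)\to\cdots$.

Applying $k$, respectively $h$, at every exponential gives functors
\[i:A_\cL\to A_\cQ,\qquad p:A_\cQ\to A_\cM.\]
Their composite $j=pi$ is the inclusion of a subcategory containing all objects.

\begin{definition}
The category $A_\cN$, with $A_\cL\subseteq A_\cN\subseteq A_\cM$, is defined on formulas in negation normal form by
\[(\wn A)_\cN=\cM(A_\cN),\qquad(\oc A)_\cN=\cL(A_\cN^\op)^\op.\]
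Literals, units and binary connectives are treated as before, and $D$ and $D^\perp$ by taking unions.
\end{definition}

\section{Comparison through the colax colimit}\label{sec:main}

In this section $\cT$ is $\cQ$ or $\cM$, and $e:A_\cL\to A_\cT$ is $i$ or $j$ accordingly.

\subsection{Exact pairs}\label{sub:pairs}

\begin{definition}
A \emph{$\cT$-pair} $P=(x,X,\rho)$ at $A$ consists of a species $x$ on $A_\cL$, a presheaf $X$ on $A_\cT$ and a \emph{comparison} $\rho:x\to e^*X$. A map of pairs consists of maps of the two presheaves commuting with the comparisons.
\end{definition}

Colimits of pairs are computed componentwise. The operations of Subsection~\ref{sub:psh} extend to pairs. We perform them on both components, and the new comparison acts on representatives by applying $\rho$ to elements and $e$ to maps. For $u^*$ and $u_!$ this requires two functors commuting with $e$, one for each component. For promotion it uses the fact that $k$ and $\lambda$ preserve multiplication. In particular, each proof or term $\pi$ gives a $\cT$-pair with components $\sem\pi_\cL$ and $\sem\pi_\cT$.

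\begin{remark}\label{rem:iso}
The Fubini and Yoneda bijections, and those of Lemmas~\ref{lem:dist} and~\ref{lem:prom}, are given on representatives by regrouping, reindexing and letting maps act on elements. Since $\rho$ is natural, they commute with the comparisons. So we may use them, and~\eqref{eq:adj}, as isomorphisms of pairs.
\end{remark}

\begin{definition}
Pairs $P=(x,X,\rho)$ at $A$ and $P'=(x',X',\rho')$ at $A^\perp$ are \emph{orthogonal}, written $P\perp P'$, when
\[\pair x{x'}\to\pair X{X'},\qquad[\xi,\xi']\mapsto[\rho\xi,\rho'\xi']\]
is a bijection. A class $G$ of pairs \emph{generates} its double orthogonal $G^{\perp\perp}$.
\end{definition}

Pairing preserves colimits in each variable, and a colimit of bijections is a bijection. Hence every class $G^\perp$ is closed under isomorphisms and small colimits. In particular it contains the empty pair.

\begin{definition}
The \emph{exact} $\cT$-pairs are defined by induction on formulas.
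\begin{itemize}
\item At an atom or at $1$, they are the pairs with invertible comparison.
\item At $A\with B$, they are the pairs whose restrictions to $A$ and $B$ are exact. The unique pair at $\top$ is exact.
\item At $A\otimes B$, they are generated by the $P\boxtimes P'$ with $P$ and $P'$ exact.
\item At $\oc A$, they are generated by the $P^\oc$ with $P$ exact.
\item At the dual of one of these formulas $A$, they are the pairs orthogonal to all exact pairs at $A$.
\end{itemize}
The clause for $D$ is given in Subsection~\ref{sub:D}.
\end{definition}

Testing against representables shows that the orthogonal of the first class again consists of the pairs with invertible comparison. Testing against pairs which are empty on one summand shows that exactness at $A\oplus B$ is also componentwise. So for every $A$ the exact pairs at $A$ and at $A^\perp$ are each other's orthogonals, and exact pairs are closed under colimits.

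\begin{lemma}\label{lem:test}
Let $P$ be a pair at $A_1\parr\dots\parr A_n$, and let $G_r$ generate the exact pairs at $A_r^\perp$. The following are equivalent.
\begin{enumerate}
\item $P$ is exact.
\item $P\perp W_1\boxtimes\dots\boxtimes W_n$ for all $W_r\in G_r$.
\item $\pair P{W_1\boxtimes\dots\boxtimes W_{n-1}}$ is exact at $A_n$ for all $W_r\in G_r$.
\end{enumerate}
In particular, a pair $F$ at $A\Rightarrow B$ is exact if and only if $F\bullet P$ is exact for every exact $P$ at $A$.
\end{lemma}
\begin{proof}
By Fubini, $P\perp W_1\boxtimes\dots\boxtimes W_n$ holds just when $W_r$ is orthogonal to the pairing of $P$ with the other factors. Since $G_r^\perp=G_r^{\perp\perp\perp}$ is the class of exact pairs at $A_r$, conditions (2) and (3) are equivalent, and (2) is unchanged if we replace the $G_r$, one at a time, by $G_r^{\perp\perp}$. For $n=2$ this proves that (1) and (2) are equivalent. In other words, external products of generators generate the exact pairs at a tensor product. The general case follows by induction.
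\end{proof}

\subsection{Transport along the coreflection}\label{sub:transport}

Let $\theta:\cT\to\cT'$ be an identity or $h$. A \emph{square} $u:A\to A'$ over $\theta$ consists of functors $A_\cL\to A'_\cL$ and $A_\cT\to A'_{\cT'}$ commuting with the functors $e$. It gives an adjunction $u_!\dashv u^*$ between $\cT$-pairs at $A$ and $\cT'$-pairs at $A'$. The connectives act on squares over $\theta$: we take opposites for $u^\perp$, products for $u\otimes v$ and sums for $u\with v$. For $\oc u$ we apply $u$ to each entry of a sequence and then, in the second component, apply $\theta$. This is a square because $hk=\lambda$.

\begin{definition}
A square $u$ is \emph{admissible} when both $u_!$ and $u^*$ preserve exact pairs.
\end{definition}

\begin{proposition}\label{prop:transport}
If $u$ and $v$ are admissible, then so are $u^\perp$, $u\with v$, $u\otimes v$ and $\oc u$.
\end{proposition}
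\begin{proof}
By~\eqref{eq:adj}, $u_!P\perp W$ if and only if $P\perp(u^\perp)^*W$. Hence $u_!$ preserves exactness if and only if $(u^\perp)^*$ does, and this holds as soon as $u_!$ sends a generating class to exact pairs. Symmetrically, $u^*$ preserves exactness if and only if $(u^\perp)_!$ does, and this too can be checked on generators. This proves the claim for $u^\perp$.

The claim for $u\with v$ is checked componentwise. For the other two we check on generators, using
\begin{align*}
(u\otimes v)^*(P\boxtimes P')&=u^*P\boxtimes v^*P', &(u\otimes v)_!(P\boxtimes P')&\cong u_!P\boxtimes v_!P',\\
(\oc u)^*(P^\oc)&=(u^*P)^\oc, &(\oc u)_!(P^\oc)&\cong(u_!P)^\oc.
\end{align*}
The last isomorphism is Lemma~\ref{lem:dist}, for the identity of $\cL$ in the first component and for $\theta$ in the second.
\end{proof}

The identity of $A_\cL$ and $p:A_\cQ\to A_\cM$ form a square over $h$, which we also call $p$. It is built by the connectives from identities, so it is admissible at every formula not containing $D$ or $D^\perp$.

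\subsection{The reflexive formula}\label{sub:D}

\begin{lemma}\label{lem:union}
Suppose that the categories of $A$ are the unions of chains of full subcategories whose inclusions are admissible squares $u_n:A_n\to A$. Then a pair $P$ at $A$ is exact if and only if $u_n^*P$ is exact for all large $n$.
\end{lemma}
\begin{proof}
Necessity is clear. The counit $(u_n)_!u_n^*P\to P$ is invertible at the objects of $A_n$, so $P$ is the colimit of the chain of pairs $(u_n)_!u_n^*P$. Exact pairs are closed under colimits.
\end{proof}

The inclusion $D_0\to D_1$ is admissible, as the empty pair is exact. By Proposition~\ref{prop:transport} and composition, so are all the inclusions $u_{nm}:D_n\to D_m$. Write $u_n:D_n\to D$ for the inclusion in the union. We define a pair $P$ at $D$ to be \emph{exact} when every $u_n^*P$ is exact. By~\eqref{eq:adj} this class is an orthogonal, namely that of the $(u_n^\perp)_!W$ with $W$ exact at $D_n^\perp$. So the definition of exactness, Lemma~\ref{lem:test} and Proposition~\ref{prop:transport} extend to all formulas.

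\begin{proposition}\label{prop:D}
The squares $u_n$ are admissible, and $D$ and $o\with(D\Rightarrow D)$ have the same exact pairs.
\end{proposition}
\begin{proof}
The functor $u_n^*$ preserves exactness by definition. Let $P$ be exact at $D_n$. For $m\geq n$ we have $u_m^*(u_n)_!P\cong(u_{nm})_!P$, since $u_m$ is fully faithful. This pair is exact, and hence so are its further restrictions. So $(u_n)_!P$ is exact.

By Proposition~\ref{prop:transport}, the inclusions $o\with(u_n\Rightarrow u_n)$ of $D_{n+1}$ in $o\with(D\Rightarrow D)$ are admissible. Their underlying functors are those of $u_{n+1}$, so Lemma~\ref{lem:union} gives the second claim.
\end{proof}

\begin{proposition}\label{prop:p}
The square $p$ is admissible at every formula.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:transport}, only $D$ remains. There $p^*$ commutes with the $u_n^*$, so it preserves exactness. If $P$ is an exact $\cQ$-pair at $D$, then $p_!P$ is the colimit of the exact pairs $p_!(u_n)_!u_n^*P\cong(u_n)_!p_!u_n^*P$.
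\end{proof}

\subsection{Representable pairs}\label{sub:rep}

We now make use of the mixed objects of the colimit. Let $A$ be in negation normal form and let $c$ be an object of $A_\cM$. It is a finite nest of sequences, each belonging to an occurrence of $\oc$ or of $\wn$, once $D$ is unfolded far enough. Define $c^+\in A_\cQ$ by marking the entries of the $\oc$-sequences non-linear and those of the $\wn$-sequences linear. Define $c^-$ by the opposite choice. Then $p(c^+)=p(c^-)=c$, and the object $c^-$ for $A$ is the object $c^+$ for $A^\perp$.

\begin{lemma}\label{lem:N}
The functor $p$ induces bijections $A_\cQ(c^-,ia)\cong A_\cN(c,a)$, natural in $a\in A_\cL$.
\end{lemma}
\begin{proof}
We argue by induction on $A$, reducing $D$ to the $D_n$. Only the exponentials need comment. At $\wn A$, a map $\ell\seq{c_r^-}\to k\seq{ia_s}$ consists by (Q3) of an arbitrary function $\phi$ and maps $c_{\phi s}^-\to ia_s$. At $\oc A$ we consider maps $k\seq{ia_s}\to k\seq{c_r^-}$ in $\cQ(A_\cQ^\op)$. By (Q1) these consist of a bijection $\phi$ and maps $c_r^-\to ia_{\phi r}$ in $A_\cQ$.
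\end{proof}

Let $R_A(c)$ be the $\cQ$-pair $\bigl(A_\cQ(i-,c^+),\,A_\cQ(-,c^+),\,\id\bigr)$. By the Yoneda lemma, a $\cQ$-pair $(x,Z,\rho)$ at $A$ is orthogonal to $R_{A^\perp}(c)$ if and only if the map
\begin{equation}\label{eq:test}
(i_!x)(c^-)\to Z(c^-),\qquad[g,\xi]\mapsto\rho(\xi)\cdot g
\end{equation}
is a bijection.

\begin{proposition}\label{prop:rep}
The pair $R_A(c)$ is exact for every formula $A$ and every object $c$ of $A_\cM$.
\end{proposition}
\begin{proof}
We treat $A$ and $A^\perp$ together, by induction. At atoms and at $1$ the comparison is an identity, and $\top$ has no objects. At $A\with B$ and its dual, the pair is representable on one summand and empty on the other.

At a tensor product, $R_{A\otimes B}(c,d)=R_A(c)\boxtimes R_B(d)$ is a generator. The pair at the dual formula is $R_{A^\perp}(c)\boxtimes R_{B^\perp}(d)$. Its pairing with a generator $P\boxtimes P'$ is a product of two bijections, so it is exact.

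At $\oc A$, let $\bar c=\seq{c_r}_r$, so that $\bar c^+=\ell\seq{c_r^+}$. By (Q3), we have, naturally in $\bar q$,
\[(\oc A)_\cQ(\bar q,\bar c^+)=\cQ(A_\cQ^\op)(\ell\seq{c_r^+},\bar q)\cong\prod_s\sum_rA_\cQ(q_s,c_r^+).\]
Thus $R_{\oc A}(\bar c)\cong\bigl(\sum_rR_A(c_r)\bigr)^\oc$, which is a generator because exact pairs are closed under sums.

For the dual, take an exact pair $P=(x,Z,\rho)$ at $A$. We must show that~\eqref{eq:test} is bijective for $P^\oc$ at $\bar c^-=k\seq{c_r^-}$. By (Q1) its domain is
\[\int^{\bar a\in\cL(A_\cL^\op)}\cL(A_\cQ^\op)(\seq{ia_s},\seq{c_r^-})\times x^\oc(\bar a).\]
Lemma~\ref{lem:dist}, for the identity of $\cL$ and $u=i$, identifies this with $\prod_r(i_!x)(c_r^-)$. The codomain is $\prod_rZ(c_r^-)$, and the map sends $[(\phi,g),\bar\xi]$ to $(\rho(\xi_{\phi r})\cdot g_r)_r$. So it is the product of the maps~\eqref{eq:test} for $P$ at the $c_r^-$. These are bijective since the $R_{A^\perp}(c_r)$ are exact.

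This covers the $D_n$ and their duals. For large $n$, the pairs $R_D(c)$ and $R_{D^\perp}(c)$ restrict to $R_{D_n}(c)$ and $R_{D_n^\perp}(c)$, so they are exact by Lemma~\ref{lem:union}. The induction then continues through the formulas containing $D$.
\end{proof}

\subsection{Exact pairs are free}

\begin{theorem}\label{th:free}
Let $A$ be any formula.
\begin{enumerate}
\item If $(x,X,\rho)$ is an exact $\cM$-pair at $A$, then for every object $c$ the map
\[\int^{a\in A_\cL}A_\cN(c,a)\times x(a)\longrightarrow X(c),\qquad[g,\xi]\mapsto\rho(\xi)\cdot g\]
is a bijection. That is, the restriction of $X$ to $A_\cN$ is the left Kan extension of $x$.
\item Every coproduct of representables on $A_\cM$ is the second component of an exact $\cM$-pair.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Proposition~\ref{prop:p}, $(x,p^*X,\rho)$ is an exact $\cQ$-pair. By Proposition~\ref{prop:rep} it is orthogonal to $R_{A^\perp}(c)$, so~\eqref{eq:test} is a bijection onto $(p^*X)(c^-)=X(c)$. Lemma~\ref{lem:N} identifies it with the map in the statement.

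(2) By the same two propositions, $p_!R_A(c)$ is exact. Its second component is represented by $p(c^+)=c$. Now take coproducts.
\end{proof}

\section{The extensional collapse}\label{sec:collapse}

\subsection{Proofs and terms}

\begin{proposition}\label{prop:sound}
For $\cT=\cQ$ and for $\cT=\cM$, the $\cT$-pair of every proof or term is exact.
\end{proposition}
\begin{proof}
We show that each rule preserves exactness, using Lemma~\ref{lem:test} and Remark~\ref{rem:iso} throughout.

Pairing an axiom with an exact pair $W$ in one variable gives $W$ back, by the Yoneda lemma. For the other rules we first pair the side formulas with exact pairs. A cut then becomes the pairing of exact pairs at $A$ and $A^\perp$, which is a bijection. The rule for $\otimes$ gives a generator, and that for $1$ an invertible comparison. The rules for $\parr$ and $\bot$ and exchange are instances of Lemma~\ref{lem:test}, as the singleton pair generates the exact pairs at $1$. The additive rules give pairs whose restrictions are exact or empty.

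Dereliction, weakening and contraction have the form $u_!$. It suffices to test them against the generators $W^\oc$ at $\oc A^\perp$. By~\eqref{eq:adj} this amounts to testing the premise against $u^*(W^\oc)$. That pair is respectively $W$, the singleton pair and $W^\oc\boxtimes W^\oc$, so it is exact.

For the promotion of an exact pair $S$, it suffices to pair the context with $V=W_1^\oc\boxtimes\dots\boxtimes W_m^\oc$, where the $W_t$ are exact. Then $\pair SV$ is exact, and $\pair{S^\dagger}V\cong\pair SV^\oc$ is a generator by Lemma~\ref{lem:prom}.

The identification of $D$ with $o\with(D\Rightarrow D)$ is Proposition~\ref{prop:D}. Finally, all these operations are functorial on pairs, so sums and fixed points denote colimits of exact pairs.
\end{proof}

\begin{theorem}\label{th:terms}
Let $\pi$ be a proof in Linear Logic, a simply typed $\lambda$-term with sums and fixed points, or an untyped $\lambda$-term. Let $A$ be the $\parr$ of the formulas of its sequent. Then, naturally in $c\in A_\cN$,
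\[\sem\pi_\cM(c)\;\cong\;\int^{a\in A_\cL}A_\cN(c,a)\times\sem\pi_\cL(a).\]
Both sides are also in bijection with $\sem\pi_\cQ(c^-)$.
\end{theorem}
\begin{proof}
Combine Proposition~\ref{prop:sound} for $\cM$ with Theorem~\ref{th:free}. For the last claim, combine it for $\cQ$ with Proposition~\ref{prop:rep}, the map~\eqref{eq:test} and Lemma~\ref{lem:N}.
\end{proof}

In particular, $\sem\pi_\cM(c)$ is inhabited if and only if there is a map $c\to a$ in $A_\cM$ with $\sem\pi_\cL(a)$ inhabited. This is the downward closure property. No normalisation hypothesis on $\pi$ has been used.

\subsection{Recovering the species}

In this subsection the atoms denote groupoids. Then $A_\cL$ is the groupoid of all invertible maps of $A_\cM$.

\begin{definition}
Let $X$ be a presheaf on $A_\cM$. An element $\xi\in X(c)$ is \emph{generic} if, whenever $\xi\cdot g=\xi'\cdot g'$ with $g:d\to c$ and $g':d\to c'$ in $A_\cN$, there is $m:c'\to c$ in $A_\cN$ with $\xi'=\xi\cdot m$ and $g=mg'$.
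\end{definition}

\begin{proposition}\label{prop:generic}
If $(x,X,\rho)$ is an exact $\cM$-pair, then $\rho$ is injective and its image consists of the generic elements.
\end{proposition}
\begin{proof}
The coend of Theorem~\ref{th:free} is over a groupoid. So, for $g$ and $g'$ in $A_\cN$,
\begin{equation}\label{eq:orbit}
\rho(\xi)\cdot g=\rho(\xi')\cdot g'\iff\text{there is $w$ in $A_\cL$ with $g=wg'$ and $\xi'=\xi\cdot w$.}
\end{equation}
Taking $g=g'=\id$ shows that $\rho$ is injective.

Suppose $\rho(\xi)\cdot g=\xi'\cdot g'$. Write $\xi'=\rho(\xi_0)\cdot m_0$ with $m_0$ in $A_\cN$. Then~\eqref{eq:orbit} gives $w$ with $g=wm_0g'$ and $\xi_0=\xi\cdot w$. The map $m=wm_0$ shows that $\rho(\xi)$ is generic.

Conversely, let $\xi=\rho(\xi_0)\cdot g_0$ be generic, with $g_0$ in $A_\cN$. There is $m$ in $A_\cN$ with $\rho(\xi_0)=\xi\cdot m$ and $mg_0=\id$. Then $\rho(\xi_0)=\rho(\xi_0)\cdot g_0m$, so $g_0m$ is invertible by~\eqref{eq:orbit}. Hence $g_0$ is invertible, lies in $A_\cL$, and $\xi=\rho(\xi_0\cdot g_0)$.
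\end{proof}

\begin{corollary}
The species $\sem\pi_\cL$ is the species of generic elements of $\sem\pi_\cM$. Every isomorphism $\sem\pi_\cM\cong\sem{\pi'}_\cM$ restricts to an isomorphism $\sem\pi_\cL\cong\sem{\pi'}_\cL$.
\end{corollary}

So cartesian intersection types lose no quantitative information once derivations are retained. By contrast, the Scott model over the two-element lattice identifies the Church numerals $1$ and $2$, which the relational model separates.

\subsection{The collapse of the type hierarchy}

Here we consider simple types, built from atoms by $\Rightarrow$. In Ehrhard's setting, an element of the collapse at $A\Rightarrow B$ is a function between the collapses at $A$ and $B$ which is computed by a relation. We ask for a continuous functor which is computed by a species. An extensional map need not come from a map of species: for instance, the diagonal $X\to X\times X$ does not. We therefore attach two species to each element $E$. Its \emph{realiser} $|E|$ need not be functorial in $E$, while the species $UE$ of its \emph{observations} is. The definition mentions neither $\cM$ nor $\cQ$.

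\begin{definition}\label{def:ext}
The \emph{extensional collapse} at $A$ consists of a category $\Ext(A)$, a functor $U:\Ext(A)\to\Psh(A_\cL)$ and, for each object $E$, a map of species $\sigma_E:|E|\to UE$.

At an atom, $\Ext(A)=\Psh(A_\cL)$, and $U$ and $\sigma$ are identities. An object of $\Ext(A\Rightarrow B)$ is a triple $(f,\Phi,\tau)$, where
\begin{itemize}
\item $f$ is a species on $(A\Rightarrow B)_\cL$;
\item $\Phi:\Ext(A)\to\Ext(B)$ is a functor which is \emph{continuous}: if $U$ sends a cocone on a small sifted diagram to a colimit, then so does $U\Phi$;
\item $\tau_E:f\bullet UE\to U\Phi E$ is natural in $E$, and each composite $\tau_E\circ(f\bullet\sigma_E):f\bullet|E|\to U\Phi E$ is isomorphic to $\sigma_{\Phi E}$ over $U\Phi E$.
\end{itemize}
The maps are all natural transformations $\Phi\Rightarrow\Phi'$. The realiser of $(f,\Phi,\tau)$ is $f$. Its observations at $(\bar a,b)$ are the families of functions $(UE)^\oc(\bar a)\to(U\Phi E)(b)$ natural in $E$, and $\sigma$ sends $\eta\in f(\bar a,b)$ to $\bar\xi\mapsto\tau_E[\eta,\bar\xi]$.
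\end{definition}

The observations form sets, as the next proof shows. We use two standard facts~\cite{ARV}: a small category with finite coproducts is sifted, and sifted colimits commute with finite products of sets.

\begin{theorem}\label{th:types}
For every simple type $A$ there is a fully faithful functor $\Ext(A)\to\Psh(A_\cM)$, and these functors commute with application up to natural isomorphism. The essential image consists of the second components of exact $\cM$-pairs. It contains $\sem t_\cM$, with realiser $\sem t_\cL$, for every closed term $t$. Every cartesian distributor is a reflexive coequaliser of objects in the image.
\end{theorem}
\begin{proof}
Let $\Col(A)$ have as objects the exact $\cM$-pairs $E=(x,X,\rho)$ at $A$, and as maps \emph{all} maps $X\to X'$ of second components. Put $UE=j^*X$ and $\sigma_E=\rho$. We prove by induction that $\Ext(A)$ and $\Col(A)$ are equivalent, by functors and natural isomorphisms which respect $U$ and $\sigma$ up to isomorphism. This is clear at atoms. Definition~\ref{def:ext} is invariant under such equivalences, so at $A\Rightarrow B$ we may replace $\Ext(A)$ and $\Ext(B)$ by $\Col(A)$ and $\Col(B)$. As $j$ is bijective on objects, $U$ sends a cocone to a colimit just when it is a colimit of second components.

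By Theorem~\ref{th:free}(2), for each sequence $\bar c$ there is an object $S\bar c$ of $\Col(A)$ with second component $\sum_rA_\cM(-,c_r)$. Then
\begin{equation}\label{eq:S}
\Col(A)(S\bar c,E)\cong X^\oc(\bar c),
\end{equation}
and $S$ is a fully faithful functor $(\oc A)_\cM\to\Col(A)$. The comma category $S\downarrow E$ has finite coproducts, so it is sifted. Its canonical cocone is a colimit of second components, because the finite coproducts of representables are dense in $\Psh(A_\cM)$.

Let $(f,\Phi,\tau)$ be an object of $\Ext(A\Rightarrow B)$. Write $\Phi_\cM E$ for the second component of $\Phi E$, and put $F(\bar c,b)=(\Phi_\cM S\bar c)(b)$. Continuity and~\eqref{eq:S} give, naturally in $E$,
\[\Phi_\cM E\;\cong\;\operatorname*{colim}_{S\bar c\to E}\Phi_\cM S\bar c\;\cong\;F\bullet X.\]
So $\Phi_\cM$ is the left Kan extension of its restriction along $S$, and natural transformations $\Phi\Rightarrow\Phi'$ correspond bijectively to maps $F\to F'$.

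By~\eqref{eq:S}, the functor $E\mapsto(UE)^\oc(\bar a)$ is represented by $S\bar a$. The Yoneda lemma therefore identifies $U(f,\Phi,\tau)$ with $j^*F$. It also identifies natural families $\tau$ with maps $\rho:f\to j^*F$, by the formula $\tau_E[\eta,\bar\xi]=[\rho\eta,\bar\xi]$. Then $\tau_E\circ(f\bullet\sigma_E)$ is the comparison of the pair $(f,F,\rho)\bullet E$. The last clause of Definition~\ref{def:ext} says that this pair is isomorphic to the exact pair $\Phi E$. By Lemma~\ref{lem:test}, $(f,F,\rho)$ is exact.

Conversely, an exact pair $(f,F,\rho)$ defines a functor $\Phi$, by application of pairs on objects and by $F\bullet-$ on maps. It is continuous because sifted colimits commute with finite products. The formula above defines $\tau$. Since $F\bullet\sum_rA_\cM(-,c_r)\cong F(\bar c,-)$, the two constructions are inverse up to isomorphisms which fix the realiser $f$. This completes the induction, and shows that application is preserved.

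Taking second components gives the required fully faithful functor. The claim about terms is Proposition~\ref{prop:sound}. Every presheaf is a reflexive coequaliser of coproducts of representables, so the last claim follows from Theorem~\ref{th:free}(2).
\end{proof}

A parallel pair in a poset has a trivial coequaliser. So the last claim is the counterpart of surjectivity in Ehrhard's theorem.

\subsection{Three counterexamples}

Let the atom $o$ denote the terminal category. We identify $\cM(1)^\op$ with the category $\mathbb F$ of finite cardinals and functions.

\begin{example}
\emph{The collapse is a proper subcategory.} A cartesian distributor at $o\Rightarrow o$ is a functor $X:\mathbb F\to\mathbf{Set}$. If it is computed by a species $x$, then
\[X(n)\cong\sum_m\bigl(x(m)\times n^m\bigr)/\mathfrak S_m.\]
Let $X(0)$ be empty and $X(n)$ a singleton for $n>0$. Then $x(m)$ would be inhabited for some $m>0$, and the two constant functions $m\to2$ would give distinct elements of $X(2)$. This obstruction does not depend on the details of Definition~\ref{def:ext}.
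\end{example}

\begin{example}
\emph{In Theorem~\ref{th:terms}, $A_\cN$ cannot be replaced by $A_\cM$.} For $A=o\Rightarrow(o\Rightarrow o)\Rightarrow o$ we have $A_\cM\cong\mathbb F^\op\times\cM\mathbb F$. The species $x$ of $t=\lambda z.\lambda f.\,fz$ is inhabited exactly at the objects $a_m=(m,\seq m)$, and $x(a_1)$ is a singleton. There is a map $a_1\to a_m$ in $A_\cM$ for every $m\geq1$, and the $a_m$ are pairwise non-isomorphic. So $(j_!x)(a_1)$ is infinite. The only one of these maps in $A_\cN$ is the identity, so $\sem t_\cM(a_1)$ is a singleton.
\end{example}

\begin{example}\label{ex:notfree}
\emph{Freeness does not imply exactness.} For $A=(o\Rightarrow o)\Rightarrow o$ we have $A_\cM\cong\cM\mathbb F$. Applying $\lambda z.\lambda f.\,f(fz)$ to the singleton pair gives an exact pair $(x,X,\rho)$ at $A$. The species $x$ is inhabited just at the sequences of length $n$ having an entry equal to $n-1$. Define a functor $X':\cM\mathbb F\to\mathbf{Set}$ by
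\[X'\seq{m_1,\dots,m_n}=\prod_{r}\mathbb F(n,m_r),\qquad X'(\phi,g)(\bar y)=(g_s\circ y_{\phi s}\circ\phi)_s,\]
and let $x'$ consist of the families of bijections. This is a pair at $A^\perp$.

It satisfies the conclusion of Theorem~\ref{th:free}(1). Indeed, the maps of $(A^\perp)_\cN$ are those with $\phi$ bijective, and every class in the coend has a unique representative in which $\phi$ and all the $y_r$ are identities. However, $x'$ is inhabited only where all entries equal the length, so $\pair x{x'}$ is empty. Both $X$ and $X'$ are inhabited at $\seq{1,1}$, so $\pair X{X'}$ is not. Hence the pair at $A^\perp$ is not exact. This also shows that free pairs need not compose, which is why the orthogonality is needed.
\end{example}

\subsection{Next steps}

By passing through the colax colimit of $\cL\to\cM$, we have obtained the collapse for programs in Theorem~\ref{th:terms} and for types in Theorem~\ref{th:types}. Three questions remain. Exactness is defined by testing, and Example~\ref{ex:notfree} shows that a direct description must involve more than generic elements. Such a description would extend Joyal's characterisation of analytic functors to all types. Next, we have imposed continuity in Definition~\ref{def:ext}, and we do not know whether it follows from the other clauses. Finally, we have not studied the $2$-cells which interpret cut elimination. Doing so should organise the exact pairs into a bicategorical model of Linear Logic lying over the linear and the cartesian one.

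\end{document}
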